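# Hydrodynamic Stability of Cosmological Phase Fronts of Finite Thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a scalar field coupled to a relativistic fluid have found no instability of planar phase fronts, while analytic studies replace the front by a discontinuity. Here we study the linear stability of the field-fluid equations without a thin-wall approximation. For the quartic potential, in the limit of weak transitions, we find the sharp value of the friction above which a detonation is stable at every wavelength. It agrees with the long-wavelength criterion if and only if $6\sigma/(L\ell)\le 2\sqrt{\pi^2/3-1}$, where $\sigma$, $L$ and $\ell$ are the surface tension, latent heat and correlation length. Otherwise part of the fast detonation branch has an oscillatory instability on the scale of the wall thickness, whose growth rate we give in closed form. For transitions of any strength we also prove that frictionless detonations are unstable, that frictionless deflagrations are stable at every wavelength, and that deflagrations satisfying an explicit criterion have growing long-wavelength modes.

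## I. Introduction

First-order phase transitions in the early Universe proceed by the growth of bubbles. The motion of the bubble walls controls the baryon inhomogeneities and gravitational waves left behind, and an instability of the walls can change these predictions [1]. The QCD transition at small baryon density is now known to be a crossover [2], but the same equations describe first-order transitions in many extensions of the standard model. We keep the labels "quark" and "hadron" for the two phases.

The stability of the walls has been debated for some time. Link [3] and Kamionkowski and Freese [4] found deflagrations to be unstable at long wavelengths. Huet et al. [5] showed that the temperature dependence of the wall speed, measured by a parameter $\eta$, removes this instability for $\eta>1$. Abney and Rezzolla [6] disagreed about Jouguet detonations. Fragile and Anninos [7] evolved the full field-fluid equations for two perturbed planar deflagrations and one weak detonation, and saw only decay. Mégevand and Membiela [8] observed that the deflagration boxes in [7] were too small to contain the unstable wavelengths of [5]. They also showed that weak detonations form two branches, of which the slower is unstable, leaving the faster as the physical one [9]. Ai, Laurent and van de Vis [10] argued from the velocity dependence of the force on the wall that, without friction, deflagrations are stable and detonations are not.

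The stability calculations in these works treat the wall as a discontinuity, with an approximate law of motion. They cannot describe wavelengths comparable to the wall thickness, or the wall's internal vibrations. Simulations include both, but only for a few parameter values.

We therefore analyze the equations of [7] directly. They are given in §II and linearized in §III. The results are proved in §IV and summarized in §V. The main one, Theorem 3 with its corollary, classifies detonations in weak transitions at all wavelengths and shows that the fast branch is not always stable.

## II. Basic Equations

We use the model of [11], with metric signature $(-+++)$. The pressure $p(\phi,T)$ is a smooth function of the scalar field and temperature. The entropy density is $s=p_T$, the enthalpy density is $w=Ts>0$, and the sound speed $c$ at fixed $\phi$ is given by $c^{-2}=Ts_T/s>1$. With constant friction $\kappa\ge0$,

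$$\Box\phi+p_\phi=\kappa\,u\cdot\partial\phi,\qquad \partial_\mu(wu^\mu u^\nu)+s\,\partial^\nu T=-\kappa(u\cdot\partial\phi)\,\partial^\nu\phi . \tag{2.1}$$

These imply $T\partial_\mu(su^\mu)=\kappa(u\cdot\partial\phi)^2$.

Theorems 1 and 2 hold for general $p$. Theorem 3 concerns the quartic model of [7],

$$p=a_rT^4-V,\qquad V=\tfrac14\lambda\phi^4-\tfrac13\alpha T\phi^3+\tfrac12\beta(T^2-T_0^2)\phi^2 . \tag{2.2}$$

In terms of the critical temperature $T_c$ and the ratio

$$b=\frac{6\sigma}{L\ell},$$

its parameters are $T_0^2=T_c^2/(1+b)$, $\lambda=1/(3\sigma\ell^3)$, $\alpha^2=3/(2\sigma\ell^5T_c^2)$ and $\beta=L(1+b)/(6\sigma\ell T_c^2)$.

A *front* is a solution depending only on $z$, with fluid velocity $v>0$ and $\phi'>0$. It converges exponentially to a quark state $q$ as $z\to-\infty$ and to a hadron state $h$ as $z\to+\infty$. In both states $p_\phi=0$ and $m_i^2=-p_{\phi\phi}>0$. Write $\gamma=(1-v^2)^{-1/2}$ and $U=\gamma v$. The fluxes

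$$Q=w\gamma^2v,\qquad Q_1=Qv+p+\tfrac12\phi'^2$$

are constant, and

$$\phi''-\kappa U\phi'+p_\phi=0,\qquad (\ln sU)'=-(\ln T\gamma)'=h\equiv\kappa U\phi'^2/w . \tag{2.3}$$

The equilibrium sound speeds of the end states satisfy $c_i^{-2}=c^{-2}+Ts_\phi^2/(sm_i^2)$. We consider only weak deflagrations and weak detonations, and omit the word "weak" for them:

- A *deflagration* has $v<c$ everywhere, $v_i<c_i$ at both ends, and $v_h>v_q$.
- A *detonation* has $v>c$ everywhere, including both ends, and $v_h<v_q$.

As in earlier planar analyses, any accompanying shock or rarefaction wave is taken to be infinitely far away.

## III. Perturbation Analysis

Consider perturbations proportional to $e^{\Omega t+iky}$ with $k\ge0$, and write

$$\delta\phi=f,\quad \delta T=T\tau,\quad \delta v_z=r/\gamma^2,\quad \delta v_y=i\xi,\quad \xi=kY .$$

The third velocity component is simply advected and cannot grow. Define

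$$J=\delta\ln(sU)=\frac{\tau}{c^2}+\frac{s_\phi}{s}f+\frac rv,\qquad \Theta=\delta\ln(T\gamma)=\tau+vr,\qquad Z=\Theta+\Omega Y .$$

The exact linearization of (2.1) is

$$vY'+\Omega Y=-\gamma^{-2}(\tau+\kappa U\phi'f/w), \tag{3.1}$$

$$vJ'+\Omega\left(J-\frac{r}{\gamma^2v}\right)-k^2Y=vG, \tag{3.2}$$

$$vZ'+\Omega Z=-vG, \tag{3.3}$$

$$f''-\kappa Uf'-(\Omega^2+\kappa\gamma\Omega+k^2-p_{\phi\phi})f=-Ts_\phi\tau+\kappa\gamma\phi'r, \tag{3.4}$$

where

$$G=h\,(2r/v-\tau-J)+2\kappa\gamma\phi'(\Omega f+vf')/w .$$

Equation (3.1) is the transverse momentum equation, and for $k=0$ it serves to define $Y$. Equation (3.2) is the entropy equation. Subtracting it from the energy equation and using (3.1) gives (3.3).

With $W=(\tau,r,\xi)$, the fluid equations take the form

$$(\Omega A_t+A_z\partial_z+kA_y)W=-\frac{s_\phi}{s}(\Omega f+vf')\,(1,0,0)^{\mathsf T}+\cdots, \tag{3.5}$$

$$A_t=\begin{pmatrix}c^{-2}&v&0\\ v&1&0\\0&0&\gamma^2\end{pmatrix},\quad A_z=\begin{pmatrix}vc^{-2}&1&0\\1&v&0\\0&0&\gamma^2v\end{pmatrix},\quad A_y=\begin{pmatrix}0&0&-1\\0&0&0\\1&0&0\end{pmatrix}.$$

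The omitted terms are gradients of the background multiplying $W$, $f$, $f'$, $\Omega f$ or $kf$. The matrix $A_t$ is positive definite, and so is $A_z$ for a detonation.

We thus have a first-order system for $X=(f,f',W)$. A *growing mode* is a nonzero square-integrable solution with $\operatorname{Re}\Omega>0$. A front is *stable* if it has no growing mode for any $k$.

Next consider solutions $e^{\mu z}$ in a uniform end state. In the fluid rest frame, the energy density

$$\tfrac12\left[w(\tau^2/c^2+|\delta\mathbf u|^2)+\dot f^2+|\nabla f|^2+m_i^2f^2\right]$$

has flux $w\tau\,\delta\mathbf u-\dot f\nabla f$ and is dissipated at the rate $\kappa\dot f^2$. The flux does not exceed the density, so this current has positive density in every frame. Hence no exponent $\mu$ is imaginary when $\operatorname{Re}\Omega>0$.

The number of exponents with $\operatorname{Re}\mu>0$ can therefore be counted at large real $\Omega$. There it equals the number of negative characteristic speeds among $\pm1$, $v$ and $(v\pm c)/(1\pm vc)$. At each end it is one for a detonation and two for a deflagration.

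We also use the conjugation lemma [12]. Suppose the coefficients of a linear system depend smoothly on parameters and converge exponentially on a half-line, together with their parameter derivatives. Then, locally in the parameters, its solutions are those of the limiting system multiplied by an invertible matrix. This matrix is smooth in the parameters and converges exponentially to the identity.

## IV. Analytic Results

### A. Background Fronts

A *weak transition* means the limit $\epsilon=1/a_r\to0$ in (2.2) with $V$ fixed, so that $L/w=O(\epsilon)$. For $v_q\neq1/\sqrt3$, constancy of $Q$ and $Q_1$ determines $T=T_q+O(\epsilon)$ and $v=v_q+O(\epsilon)$ as smooth functions of $(\phi,\phi')$.

At $\epsilon=0$ write $V_\phi=\lambda\phi(\phi-\phi_-)(\phi-\phi_+)$ with $0<\phi_-<\phi_+$. Then (2.3) has the familiar solution

$$\phi_0=\frac{\phi_+}{1+e^{-mz}},\qquad m=\sqrt{\lambda/2}\,\phi_+,\qquad \kappa U=K(T_q)\equiv\sqrt{\lambda/2}\,(\phi_+-2\phi_-)<m . \tag{4.1}$$

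Here $K(T_c)=0$, and $K'<0$ on $(T_0,T_c]$.

This solution is a saddle connection. The derivative with respect to $\kappa$ of the distance between its separatrices is proportional to $\int e^{-\kappa Uz}\phi_0'^2\,dz\ne0$. The connection therefore persists on a smooth surface $\kappa U_q=K(T_q)+O(\epsilon)$. We label these fronts by $\epsilon$, $v=v_q$ and $\kappa\in[0,\kappa_1]$, where $\kappa_1$ is any constant with $\kappa_1U<K(T_0)$.

To locate the two detonation branches, take $\kappa=O(\epsilon)$. Conservation of the fluxes gives

$$\frac{T-T_q}{T_q}=-\frac{U^2}{2U^2-1}\,\frac{s(\phi,T_q)-s(0,T_q)}{s}+O(\epsilon^2).$$

Multiplying (2.3) by $\phi'$ and integrating, we find

$$\kappa U\sigma=p_h(T_q)-p_q(T_q)-\frac{L^2U^2}{2w(2U^2-1)}+O(\epsilon^2),$$

with a smooth remainder. At fixed $T_q$ this gives

$$U\frac{\partial\kappa}{\partial U}=\kappa_0-\kappa+O(\epsilon^2),\qquad \kappa_0\equiv\frac{L^2U}{4a_rT_c^4\,\sigma\,(2U^2-1)^2}. \tag{4.2}$$

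To leading order, the fast branch of [9], on which friction slows the wall, is $\kappa>\kappa_0$. The slow branch is $\kappa<\kappa_0$.

### B. One-Dimensional Results

For $\kappa=0$, eliminating $\tau$ in favor of $\Theta$ and $J$ turns (3.4) into

$$(\mathcal L+\Omega^2+k^2)f=\frac{Ts_\phi(\Theta-v^2J)}{1-v^2/c^2},\qquad \mathcal L=-\partial_z^2-p_{\phi\phi}-\frac{Ts_\phi^2v^2}{s(1-v^2/c^2)} . \tag{4.3}$$

The translation mode $(f,\tau,r)=(\phi',T'/T,\gamma^2v')$ has $\Theta=J=0$. Therefore

$$\mathcal L\phi'=0,\qquad \frac{Ts_\phi\phi'}{1-v^2/c^2}=-\frac{Qv'}{v^2}. \tag{4.4}$$

The first theorem proves the instability anticipated in [10], using the sign argument of Evans [13].

**Theorem 1.** *For any equation of state, every detonation with $\kappa=0$ has a growing mode with $k=0$ and real $\Omega$.*

*Proof.* For real $\Omega\ge0$, each end has exactly one exponent $\mu_i$ with positive real part. At $\Omega=0$ this follows from (4.3). The exponent is real and simple. Its eigenvector has $f\ne0$, because $A_t$ and $A_z$ are positive.

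Take the solution that behaves as $e^{\mu_qz}$ at $-\infty$. Normalize it smoothly in $\Omega$ so that $f>0$ there and $f=\phi'$ at $\Omega=0$. Then

$$\mathcal D(\Omega)=\lim_{z\to\infty}e^{-\mu_hz}f$$

is smooth, $\mathcal D(0)=0$, and every positive zero of $\mathcal D$ gives a growing mode.

Let a dot denote $\partial_\Omega$ at $\Omega=0$. Equations (3.1)–(3.3) give $\dot\Theta=v_q-v$ and $\dot J=1/v_q-1/v$. By (4.3) and (4.4),

$$(\phi'\dot f'-\phi''\dot f)'=Qv'\left(\frac{v_q}{v^2}-\frac1{v_q}\right).$$

At $+\infty$ we have $\phi'\sim C_he^{-\mu_hz}$ with $C_h>0$. Integration yields

$$2\mu_hC_h\,\mathcal D'(0)=-\frac{Q(v_h-v_q)^2}{v_qv_h}<0 .$$

For large $\Omega$, put $u_\pm=f'\pm\Omega f$. Up to terms with bounded coefficients, $u_\pm'=\pm\Omega u_\pm$ and $A_zW'=-\Omega A_tW$. The cone $u_+>(u_-^2+W^{\mathsf T}A_zW)^{1/2}$ is therefore forward invariant, and the solution starts inside it. Thus $2\Omega f=u_+-u_->0$ everywhere, so $\mathcal D\ge0$. Hence $\mathcal D$ has a positive zero. ∎

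### C. Two-Dimensional Results

#### 1. Deflagrations

Call a deflagration *regular* if the distance between the separatrices of (2.3) has nonzero gradient with respect to $(Q,Q_1)$. The neighboring fronts with the same $\kappa$ then form a curve. Along it we define

$$\eta=-\gamma_q^2v_qT_q\,\frac{dv_q}{dT_q}.$$

This is the parameter of [5], evaluated on exact fronts.

**Theorem 2.** *For any equation of state:*

*(a) Every deflagration with $\kappa=0$ is stable.*

*(b) Every regular deflagration with $c_h\le c_q$ and $0\le\eta<1$ has a real growing mode for all sufficiently small $k>0$. The ratio $\Omega/k$ lies between positive constants.*

Part (a) is an energy argument, analogous to that for diffuse Korteweg interfaces [14]. Part (b) uses the long-wave method of Zumbrun and Serre [15].

*Proof of (a).* Here $G=0$, so (3.3) forces $Z=0$ for a growing mode. Then $\tau=-\gamma^2(\Omega Y+vY')$ and $r=\gamma^2(Y'+v\Omega Y)$. Define

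$$N_0=w\gamma^4(c^{-2}-v^2),\quad N_1=w\gamma^4v(c^{-2}-1),\quad N_2=w\gamma^4(1-v^2/c^2),\quad N_3=\gamma^2Ts_\phi .$$

Equations (3.2) and (3.4) become

$$(N_2Y'-\Omega N_1Y+vN_3f)'-\Omega N_1Y'+\Omega N_3f=(\Omega^2N_0+k^2w\gamma^2)Y,$$

$$f''-(\Omega^2+k^2-p_{\phi\phi})f=N_3(\Omega Y+vY').$$

Multiply these by $\bar Y$ and $\bar f$, add, and integrate by parts. The result is $\Omega^2I_2+i\Omega I_1+I_0=0$, where $I_1$ is real, $I_2=\int(N_0|Y|^2+|f|^2)\,dz>0$, and

$$I_0=\int\left[N_2\left|Y'+\frac{vN_3}{N_2}f\right|^2+k^2\left(w\gamma^2|Y|^2+|f|^2\right)\right]dz+\langle f,\mathcal Lf\rangle .$$

The flow is subsonic, so $N_2>0$. By (4.4), $\langle f,\mathcal Lf\rangle=\int\phi'^2|(f/\phi')'|^2dz\ge0$ for compactly supported $f$. By density, $\mathcal L\ge0$.

Multiplying the quadratic relation by $\bar\Omega$ and taking the real part gives $\operatorname{Re}\Omega\,(|\Omega|^2I_2+I_0)=0$, a contradiction. ∎

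*Proof of (b).* Put $\Omega=k\nu$, with $\nu$ in a compact subset of $(0,\infty)$.

*Solutions at the ends.* At $k=0$, each end has one positive and one negative exponent, because $v_i<c_i$. It also has three constant solutions, with $f=Ts_\phi\tau/m_i^2$.

For small $k$ these three become slowly varying. To leading order they obey (3.5) with $c=c_i$ and no source. Exactly one increases with $z$, as $e^{k\mu_iz}$, where $\mu_i$ is now the positive root of

$$(\nu+v\mu)^2/c_i^2=(\mu+v\nu)^2-\gamma^{-2}.$$

Its right and left null vectors are $(\nu+v\mu,\,-\mu-v\nu,\,\mp\gamma^{-2})$, respectively. Set $y_i=(\mu_i+v_i\nu)/(\nu+v_i\mu_i)$. Then $y_i\to1/v_i$ as $\nu\to0$, and $y_i\to1/c_i$ as $\nu\to\infty$.

*Expansion of the determinant.* Let $\mathcal E(k,\nu)$ be the determinant at $z=0$ of the two solutions decaying at $-\infty$ and the three decaying at $+\infty$. By the conjugation lemma it can be chosen real and smooth up to $k=0$.

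At $k=0$, both rapidly decaying solutions can be taken equal to $X_0=-(\phi',\phi'',T'/T,\gamma^2v',0)$. Substitution in (3.1)–(3.4) shows that $X_0+k(0,0,0,\nu,-v)$ solves the system up to $O(k^2)$. It is an infinitesimal Poincaré transformation of the front.

Let $B_i=(0,\nu,-v_i)$. Let $S_i(W)$ be the $k=0$ solution that is bounded at end $i$ and has limit $W$ there, defined modulo $X_0$. The $k$-derivatives of the two rapidly decaying solutions vanish at their respective ends, so they differ by $S_h(B_h)-S_q(B_q)$ modulo $X_0$.

Hence $\mathcal E/k$ converges uniformly, up to a nonzero factor, to the determinant of the map

$$(\zeta,W_q,W_h)\mapsto S_q(W_q-\zeta B_q)-S_h(W_h-\zeta B_h)\pmod{X_0}.$$

Here $W_q$ and $W_h$ range over the slowly decaying subspaces, of dimensions one and two.

*Evaluation.* By regularity, the $k=0$ solutions bounded at both ends are spanned by $X_0$, a constant $\xi=\xi_0$, and the tangent to the curve of fronts. The tangent has end values $(\tau_i,r_i,0)$, normalized by $(\tau_q,r_q)=(1,-\eta/v_q)$.

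Boundedness of $S_q(W_q-\zeta B_q)$ at $+\infty$ is one linear condition on $(\zeta,W_q)$. It is nontrivial for every $\nu>0$, since $S_q(B_q)$ is unbounded. Up to scale, its solution is $W_q=(1,\ r_q+\nu\zeta,\ \xi_0-v_q\zeta)$ with

$$\nu\zeta=\eta/v_q-y_q,\qquad \nu\xi_0=\eta-1 .$$

The remaining condition is that $(\tau,r,\xi)=(\tau_h,\ r_h+\nu\zeta,\ \xi_0-v_h\zeta)$ has no increasing component. Applying the left null vector to $A_zW$, this reads $\Phi(\nu)=0$, where

$$\Phi(\nu)=y_h(\tau+v_hr)-\frac{v_h\tau}{c_h^2}-r-\frac{v_h\xi}{\nu+v_h\mu_h}.$$

The limiting determinant is thus $\Phi$ times a continuous, nowhere vanishing function of $\nu$. At the two extremes,

$$\lim_{\nu\to0}\nu\Phi=-\frac{(1-\eta)(v_h-v_q)}{v_q\,\mu_h(0)}<0,\qquad \Phi(\infty)=\left(1-\frac{v_h}{c_h}\right)\left(\frac{\tau_h}{c_h}-r_h+r_q+\frac1{c_q}\right).$$

To find the second sign, use the flux variations

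$$\delta Q/Q=(1+c_i^{-2})\tau_i+(v_i+v_i^{-1})r_i,\qquad \delta Q_1/Q=(v_ic_i^{-2}+v_i^{-1})\tau_i+2r_i ,$$

which agree at the two ends. Put $\tilde v=(v_h+c_h)/(1+v_hc_h)$. Solving for $\tau_h$ and $r_h$ gives

$$\frac{\tau_h}{c_h}-r_h+r_q=\frac{\gamma_h^2v_h(1+v_hc_h)}{c_h-v_h}\left\{\left[\frac{v_q}{c_q^2}+\frac1{v_q}-\tilde v\left(1+\frac1{c_q^2}\right)\right]+\frac{\eta\tilde v}{v_q}\left[v_q+\frac1{v_q}-v_h-\frac1{v_h}\right]\right\}.$$

The first bracket is positive because $v_q/c_q^2+1/v_q\ge2/c_q$ and $\tilde v<2c_q/(1+c_q^2)$. The second is positive because $v_q<v_h<1$. So $\Phi$ changes sign, and $\mathcal E(k,\cdot)$ does too for every small $k>0$. ∎

In the quartic model, $w-4p=-\beta T_0^2\phi^2$ in equilibrium. Differentiating in $T$ shows that $c_h<c_q$ whenever $\alpha\phi_h<2\beta T_h$. For weak transitions the fronts are regular, and (4.1) gives $\eta\to-v^2\,d\ln K/d\ln T$. At the values of $T_q$ and $v_q$ tabulated for runs A and B of [7], this leading term is about $0.2$ and $0.6$.

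#### 2. Detonations

We now take the quartic model, fix $v\in(1/\sqrt3,1)$, and measure lengths in units of $\ell$. At $\epsilon=\kappa=0$, the operator $-\partial_z^2+V_{\phi\phi}(\phi_0)$ has exactly two square-integrable eigenfunctions [16]. With $\chi=1/(1+e^{-z})$, they are the bending mode and the shape mode,

$$\psi_0=\sqrt6\,\chi(1-\chi),\quad E_0=0;\qquad \psi_1=\sqrt3\,(2\chi-1)\sqrt{\chi(1-\chi)},\quad E_1=\tfrac34 .$$

Their frequencies are $\omega_n=(k^2+E_n)^{1/2}$. Each radiates two sound waves, whose normal wavenumbers $0<q_1<q_2$ solve

$$2(\gamma\omega_n-Uq)^2=q^2-E_n . \tag{4.5}$$

Define

$$F_0(q)=\left(\frac{\pi q}{\sinh\pi q}\right)^2(1+q^2)\left(1+\frac{b^2q^2}{4}\right),$$

$$F_1(q)=\frac{\pi^2(q^2+\frac14)}{2\cosh^2\pi q}\left[\left(1+b\left(q^2-\tfrac12\right)\right)^2+q^2\left(2-\tfrac b2\right)^2\right],$$

and

$$\rho_n(k)=\frac{(q_2^2-E_n)F_n(q_2)-(q_1^2-E_n)F_n(q_1)}{q_2^2-q_1^2},\qquad \kappa_*=\kappa_0\sup_{n,\;k>0}\rho_n(k). \tag{4.6}$$

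The supremum is finite, since $(q^2-E_n)F_n$ has a bounded derivative in $q^2$. Also $\rho_0\to1$ as $k\to0$, so $\kappa_*\ge\kappa_0$.

**Theorem 3.** *Fix $\theta\in(0,1)$. For all sufficiently small $\epsilon$, the detonation is stable if $(1+\theta)\kappa_*\le\kappa\le\kappa_1$, and unstable if $0\le\kappa\le(1-\theta)\kappa_*$.*

*More precisely, fix $n$ and $k>0$ with $\rho_n(k)>0$. For small $\epsilon$ and $0\le\kappa\le(1-\theta)\kappa_0\rho_n(k)$, there is a growing mode with*

$$\operatorname{Im}\Omega=\omega_n+O(\epsilon),\qquad \operatorname{Re}\Omega=\frac\gamma2\left[\kappa_0\rho_n(k)-\kappa\right]+o(\epsilon). \tag{4.7}$$

*Proof.* Throughout, $U$ and $\gamma$ denote upstream values, and constants are independent of $\epsilon$, $\kappa$, $\Omega$ and $k$. Put

$$P=\Omega^2+\kappa\gamma\Omega+k^2,\qquad \Lambda=1+|\Omega|+k,\qquad \|g\|_\Lambda=\|g\|+\|g'\|/\Lambda,$$

$$H=-\partial_z^2+V_{\phi\phi}(\phi_0)+\kappa^2U^2/4 .$$

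Here $\|\cdot\|$ is the $L^2$ norm, and $H$ is evaluated on the front (4.1). It has the positive zero mode $e^{-\kappa Uz/2}\phi_0'$. Thus $H\ge0$, and zero is a simple isolated eigenvalue.

Upstream, $s_\phi=0$ and the two scalar exponents sum to $\kappa U$. A growing mode therefore decays there faster than $e^{\kappa Uz}$. It remains square integrable after multiplication by $e^{-\kappa Uz/2}$.

*Step 1: growth rates are small.* Suppose $\operatorname{Re}\Omega\ge\delta$ for a fixed $\delta>0$. Let $(g,\hat W)=e^{-\kappa Uz/2}(f,W)$.

Multiply (3.5) by $e^{-\kappa Uz}W^\dagger$, integrate, and take the real part. Since $A_t$ and $A_z$ are positive and every source term is $O(\epsilon)$,

$$\|\hat W\|\le C\epsilon\Lambda\|g\|_\Lambda .$$

Equation (3.4) gives $\|(H+P)g\|\le C(\|\hat W\|+\epsilon\Lambda\|g\|_\Lambda)$. On the other hand,

$$\operatorname{Re}\langle\Omega g,(H+P)g\rangle\ge\delta\left[\langle g,Hg\rangle+(|\Omega|^2+k^2)\|g\|^2\right],$$

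which implies $\Lambda\|g\|_\Lambda\le C\|(H+P)g\|$. For small $\epsilon$ these inequalities force $g=W=0$. It remains to study the strip $|\operatorname{Re}\Omega|<\delta$, with $\delta$ as small as we please.

*Step 2: eliminating the fluid.* The field and fluid remain coupled throughout the hadron phase, so we first remove that coupling. Write $F=(f,f')$ with norm $\Lambda|f|+|f'|$. The system is

$$F'=\mathbf AF+\mathbf CW,\qquad W'=\mathbf MW+\epsilon\mathbf BF,$$

with $\mathbf A,\mathbf M=O(\Lambda)$ and $\mathbf B,\mathbf C=O(1)$. Let $\varrho(z)=e^{-3m|z|/4}$ and $\mathbf A_h=\mathbf A(+\infty)$. The coefficients have the following properties:

- $\mathbf B$ and $\mathbf C$ are $O(\varrho)$ for $z<0$.
- $\mathbf A-\mathbf A_h$ is bounded, and is $O(\varrho)$ for $z>0$.
- The $z$-derivatives of $\mathbf A$, $\mathbf B$, $\mathbf C$ and $\mathbf M/\Lambda$ are $O(\varrho)$.

The spectra of $\mathbf M$ and $\mathbf A_h$ are separated by a distance of order $\Lambda$. To see this, take $\epsilon=0$ and $\Omega$ imaginary. Put $D=\gamma(\Omega+v\mu)$ and $\Box=\mu^2-\Omega^2-k^2$. Each eigenvalue $\mu$ of $\mathbf M$ is imaginary and satisfies $D=0$ or $2D^2=\Box$. In either case $-\Box\ge2|D|^2$. The wave four-vector is thus uniformly spacelike, and $-\Box\ge(|\Omega|^2+k^2)/C$.

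The characteristic polynomial of $\mathbf A_h$ at this $\mu$ is $\Box-m_h^2-\kappa D$. Its real part is at most $-\Lambda^2/C$, while each of its two linear factors is $O(\Lambda)$. This proves the separation, which persists for small $\epsilon$ and $\delta$.

Consequently the map $\mathbf R\mapsto\mathbf{MR}-\mathbf{RA}_h$ has an inverse of size $O(1/\Lambda)$. By contraction, at each $z$ there is a solution $\mathbf R=O(|\mathbf B|/\Lambda)$ of

$$\mathbf{MR}-\mathbf{RA}_h+\mathbf B=\epsilon\mathbf{RCR}.$$

Set $\tilde W=W-\epsilon\mathbf RF$ and $\tilde{\mathbf M}=\mathbf M-\epsilon\mathbf{RC}$. Then

$$\tilde W'=\tilde{\mathbf M}\tilde W-\epsilon\left[\mathbf R'+\mathbf R(\mathbf A-\mathbf A_h)\right]F, \tag{4.8}$$

and the bracket is $O(\varrho/\Lambda)$ on the whole line.

The scalar equation now reads $f''=a_1f+a_2f'+\mathbf c\tilde W$, where $\mathbf c$ is the second row of $\mathbf C$. The substitution has changed $a_1$ by $O(\epsilon)$ and $a_2$ by $O(\epsilon/\Lambda)$. Using the separation again, define

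$$\mathbf S=\mathbf c\left[\tilde{\mathbf M}^2-a_2(\infty)\tilde{\mathbf M}-a_1(\infty)\right]^{-1}=O(|\mathbf c|/\Lambda^2),\qquad \tilde f=f-\mathbf S\tilde W .$$

Differentiating twice and using (4.8) gives

$$\tilde f''-a_2\tilde f'-a_1\tilde f=O(\varrho/\Lambda)\tilde W+\epsilon\,O(\varrho/\Lambda^2)F . \tag{4.9}$$

With $\tilde F=(\tilde f,\tilde f')$, we also have $F=(1+O(\epsilon))\tilde F+O(1/\Lambda)\tilde W$. Insert this in (4.8) and (4.9).

By (3.5), solutions of the resulting homogeneous fluid equation satisfy $(\tilde W^\dagger A_z\tilde W)'\le C(\delta+\epsilon)|\tilde W|^2$. Its forward propagator is therefore bounded by $Ce^{m(z-z')/16}$. If $\operatorname{Re}\Omega\ge0$ and $z<0$, the right side improves to $C\epsilon\varrho|\tilde W|^2$, and the propagator is bounded there. A solution decaying at $-\infty$ is then given by the Duhamel integral from $-\infty$.

Substitute that integral in (4.9) and put $g=e^{-\kappa Uz/2}\tilde f$. We obtain

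$$(H+P)g=\epsilon\,\Pi g,\qquad \Pi g=b_1g+b_2g'+\mathcal Kg . \tag{4.10}$$

The coefficients $b_1=O(1+\kappa\Lambda)$ and $b_2=O(\kappa+1/\Lambda)$ converge exponentially at both ends, as do their derivatives. Because $\kappa U<m$, the integral operator obeys

$$|\mathcal Kg(z)|\le Ce^{-m|z|/8}\int e^{-m|z'|/8}\left(|g|+|g'|/\Lambda\right)dz' .$$

In particular,

$$\|\Pi g\|\le C(1+\kappa\Lambda)\|g\|_\Lambda . \tag{4.11}$$

Every growing mode gives a nonzero solution $g\in H^2$ of (4.10). So does the translation mode at $\Omega=k=0$.

By construction, $\Pi:H^1\to L^2$ is analytic in $\Omega$ and $k$, even in $k$, and real for real arguments. It is continuous in $(\epsilon,\kappa)$, and we write $\Pi_0$ for its value at $\epsilon=\kappa=0$.

For $\kappa=0$ and imaginary $\Omega$, the end-state equations are invariant under complex conjugation combined with $(z,\xi)\to(-z,-\xi)$. By uniqueness of $\mathbf R$, the limits $b_1(\pm\infty)$ are then real and $b_2(\pm\infty)$ are imaginary.

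*Step 3: the two wall modes.* We claim that at $\Omega=i\omega_n$,

$$\epsilon\operatorname{Im}\langle\psi_n,\Pi_0\psi_n\rangle=\gamma\omega_n\kappa_0\rho_n(k). \tag{4.12}$$

Undoing Step 2 to first order in $\epsilon$ expresses $\epsilon\Pi_0\psi_n$ as a real function times $\psi_n$, plus $Ts_\phi\tau-(H+P)\mathbf S\tilde W$. The last term is orthogonal to $\psi_n$. Here $\tau$ is the first-order fluid response to $f=\psi_n$ that vanishes upstream.

Put $j=Ts_\phi\psi_n$. Eliminating $r$ and $\xi$ from (3.1)–(3.3) gives $(2D^2-\Box)\tau=-D^2j/w$, where now $\mu=\partial_z$. In terms of the operator $q=i\partial_z$,

$$\tau=-\frac{(\gamma\omega_n-Uq)^2}{w(2U^2-1)(q-q_1)(q-q_2)}\,j,\qquad \frac1{q-q_i}\,j=-i\int_{-\infty}^ze^{-iq_i(z-z')}j(z')\,dz' .$$

For real $j$ we have $\operatorname{Im}\langle j,(q-q_i)^{-1}j\rangle=-\frac12|\hat j(q_i)|^2$, where $\hat j(q)=\int e^{iqz}j\,dz$. Partial fractions and (4.5) then give

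$$\operatorname{Im}\langle j,\tau\rangle=\frac{(q_2^2-E_n)|\hat j(q_2)|^2-(q_1^2-E_n)|\hat j(q_1)|^2}{4w(2U^2-1)(q_2-q_1)} .$$

At $T_c$ we have $\phi_0=\sqrt{6\sigma}\,\chi$ and $Ts_\phi=-L[2(1+b)\chi-3b\chi^2]/\sqrt{6\sigma}$. The Fourier transforms follow from

$$\int e^{iqz}\chi^{a}(1-\chi)^{a'}dz=\frac{\Gamma(a+iq)\,\Gamma(a'-iq)}{\Gamma(a+a')} .$$

For $n=0$ and $n=1$ respectively, $-\sqrt\sigma\,\hat j/L$ equals

$$\frac{\pi q\,(1+iq)(1-ibq/2)}{\sinh\pi q},\qquad \frac{\pi(\frac12+iq)\left[1+2iq+b\left(q^2-\frac12-\frac{iq}2\right)\right]}{\sqrt2\cosh\pi q}.$$

Thus $|\hat j|^2=L^2F_n/\sigma$. Since $q_1+q_2=4\gamma\omega_nU/(2U^2-1)$, equation (4.12) follows.

Now let $\kappa=O(\epsilon)$. The operator $H$ has a real simple eigenvalue $E_n(\kappa)=E_n+O(\epsilon)$. Solving (4.10) on the orthogonal complement of its eigenfunction reduces the problem near $\Omega=i\omega_n$ to

$$P+E_n(\kappa)=\epsilon\Psi_n(\Omega,k^2). \tag{4.13}$$

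The function $\Psi_n$ is analytic and uniformly bounded, and it tends to $\langle\psi_n,\Pi_0\psi_n\rangle$. Rouché's theorem gives a root $\Omega=i\omega_n+O(\epsilon)$. The imaginary part of (4.13), together with (4.12), gives (4.7).

The corresponding solution $X$ decays upstream and is $O(e^{z/8})$ downstream. The only downstream exponent with positive real part is close to $\sqrt{1-E_n}\ge\frac12$. So $X$ has no component along it and is a growing mode. This proves the instability statements.

*Step 4: there are no other modes.* Suppose growing modes $\Omega=\Gamma+i\omega$ exist along a sequence $\epsilon\to0$ with $\kappa\ge(1+\theta)\kappa_*$. Then $\epsilon\le C\kappa$. We may assume $\omega\ge0$ and $\|g\|=1$.

Pair (4.10) with $g$ and use (4.11). The real part first gives $\|g'\|\le C\Lambda$. Since $H\ge0$, the real and imaginary parts then give

$$\Gamma^2+k^2\le\omega^2+C\epsilon(1+\kappa\Lambda),\qquad (2\Gamma+\kappa\gamma)\,\omega\le C\epsilon(1+\kappa\Lambda). \tag{4.14}$$

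The first inequality implies $\Lambda\le C(1+\omega)$. The second then implies $(\Gamma+\kappa)\omega\le C\epsilon$. Hence $\omega$ and $k$ are bounded, and we pass to a subsequence on which all parameters converge. There are two cases.

*Case (i): $\omega$ has a positive limit.* Then $\Gamma,\kappa=O(\epsilon)$, and $g$ is bounded in $H^2$. Let $g_\infty$ be a weak limit. By (4.10) it is either zero, or a multiple of some $\psi_n$ with $\omega\to\omega_n$. In both cases $\|g_\infty\|\le1$.

Integration by parts gives

$$\operatorname{Im}\langle g,\Pi_0g\rangle=\int\left[\left(\operatorname{Im}b_1-\tfrac12\operatorname{Im}b_2'\right)|g|^2+\operatorname{Re}b_2\,\operatorname{Im}(\bar gg')\right]dz+\operatorname{Im}\langle g,\mathcal Kg\rangle .$$

At the limiting imaginary frequency, the coefficients in this integral vanish at infinity, by the last remark of Step 2. The operator $\mathcal K$ is localized. The form is therefore continuous under weak convergence in $H^2$. By (4.12),

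$$(2\Gamma+\kappa\gamma)\,\omega=\epsilon\operatorname{Im}\langle g_\infty,\Pi_0g_\infty\rangle+o(\epsilon)\le\gamma\omega\kappa_*+o(\epsilon).$$

This contradicts $\kappa\ge(1+\theta)\kappa_*$.

*Case (ii): $\omega\to0$.* By (4.14), $\Gamma$ and $k$ also tend to zero. The reduction (4.13) with $n=0$ is valid for all $\kappa\le\kappa_1$, with $E_0(\kappa)=0$. The translation mode shows that $\Psi_0(0,0)=0$ exactly. Let $d=\partial_\Omega\Psi_0(0,0)$, which is real and bounded.

If $\omega\ne0$, divide the imaginary part of (4.13) by $\omega$. Since $\Psi_0$ is real for real arguments, this gives

$$2\Gamma+\kappa\gamma=\epsilon d+o(\epsilon).$$

If $\omega=0$, equation (4.13) reads

$$\Gamma\left[\Gamma+\kappa\gamma-\epsilon d+o(\epsilon)\right]+k^2\left[1+O(\epsilon)\right]=0 .$$

Either way, $\kappa\gamma\le\epsilon d+o(\epsilon)$. Thus $\kappa\to0$, and $d$ tends to $\partial_\Omega\langle\psi_0,\Pi_0\psi_0\rangle$ at the origin. Dividing (4.12) by $k$ and letting $k\to0$ identifies this limit as $\gamma\kappa_0/\epsilon$. Hence $\kappa\le\kappa_0+o(\epsilon)$, again a contradiction. ∎

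We can now decide exactly when the long-wavelength criterion $\kappa>\kappa_0$ is correct.

**Corollary.** *Let $b_*=2\sqrt{\pi^2/3-1}\approx3.03$. For every supersonic $v$, we have $\kappa_*=\kappa_0$ if $b\le b_*$, and $\kappa_*>\kappa_0$ if $b>b_*$. The ratio $\kappa_*/\kappa_0$ is unbounded as $b\to\infty$.*

*Proof.* Put $x=q^2$, $B=b^2/4$ and $B_*=\pi^2/3-1$. By (4.6), $\rho_n$ is an average of $\frac{d}{dx}[(x-E_n)F_n]$ over an interval in $x\ge E_n$. The product formula for $\sinh$ gives

$$\frac{d\ln F_0}{dx}=\frac{B}{1+Bx}-\frac1{1+x}-2\sum_{l\ge2}\frac1{l^2+x}.$$

Hence

$$\rho_0=1+(B-B_*)(q_1^2+q_2^2)+O(k^4),$$

which exceeds one for small $k$ if $b>b_*$. At fixed small $k$, $\rho_0$ is affine in $B$ with positive slope, so it is unbounded as $b\to\infty$.

Now let $b\le b_*$. Since $l^2+x\le l^2(1+x)$ and $B_*>1$,

$$\frac{d\ln F_0}{dx}\le\frac{B_*}{1+B_*x}-\frac{B_*}{1+x}\le0 .$$

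So $\frac{d}{dx}(xF_0)\le F_0\le1$, and $\rho_0\le1$.

For the shape mode put $t=x+\frac14\ge1$. Then $F_1=\pi^2t\,\mathcal N/(2\cosh^2\pi q)$, where

$$\mathcal N=\left(4-b+\tfrac14b^2\right)+\left(4+\tfrac34b^2\right)(t-1)+b^2(t-1)^2 .$$

Since $b^2<10$, comparing coefficients in $t-1$ gives $\mathcal N\le4t^3$ and $t\,d\mathcal N/dt\le4\mathcal N$. Also $\pi\tanh(\pi q)/q\ge3/\sqrt t$. Therefore

$$\frac{d}{dx}\left[(t-1)F_1\right]\le F_1\left[1+(1-t^{-1})(5-3\sqrt t)\right]\le\tfrac53F_1,$$

where the last step uses $0\le1-t^{-1}\le2(\sqrt t-1)$. Finally, $t\le4q^2/3$, so

$$F_1\le8\pi^2\left(\tfrac43\right)^4q^8e^{-2\pi q}\le8\pi^2\left(\tfrac43\right)^4\left(\frac4{\pi e}\right)^8<0.58 .$$

Thus $\rho_1<1$. ∎

For example, take $b=6$, which results from the $\sigma$ and $\ell$ of [7] with $L=0.1\,T_c^4$. At $U^2=2$ and $k=1/(2\sqrt6)$ we have $q_1=1/6$, $q_2=1/2$ and $\rho_0\approx1.98$. The unstable range of friction is then at least about twice the long-wavelength value.

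The mechanism is anomalous Doppler emission [17]. The sound wave $q_2$ has $\gamma\omega_n-Uq_2<0$, so it carries negative energy in the wall frame. Emitting it amplifies the wall's oscillation, whereas emitting $q_1$ damps it. A thin-wall description replaces $F_0$ by one. For $b>b_*$, however, the entropy density has a deep minimum inside the wall, and $F_0$ is largest at a nonzero wavenumber.

## V. Summary

We have studied the stability of planar phase fronts directly in the field-fluid equations.

For detonations in weak transitions, Theorem 3 gives the sharp friction threshold (4.6), covering all wavelengths and all internal modes of the wall. For $b\le b_*$, which includes the value $b=0.3$ of [7], fronts on the fast branch are stable away from its turning point. This extends the decay seen in one simulation to a theorem. For $b>b_*$, part of the fast branch is unstable to oscillations on the scale of the wall thickness. Neither the simulations of [7] nor the thin-wall theory of [9] could detect this instability.

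For transitions of any strength, frictionless detonations are unstable and frictionless deflagrations are stable at every wavelength. Regular deflagrations with $c_h\le c_q$ and $0\le\eta<1$ are unstable at long wavelengths. The instability predicted in [3, 5, 8] is therefore present in the full equations, and the decay reported in [7] does not extend to all deflagrations.

These results have limits. They concern growing modes of the linearized equations, and leave open nonlinear saturation, Jouguet fronts and spherical bubbles. We have not proved stability for deflagrations with $\kappa>0$ and $\eta>1$. Theorem 3 gives no numerical bound on $\epsilon$, so its comparison with a particular simulation is only indicative. Finally, the model treats the plasma as a perfect fluid inside the wall, and viscosity could shift the threshold of the new instability.
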